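\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\ldss}{\mathcal{L}(s',s)}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\pr}{\operatorname{pr}}
\let\epsilon\varepsilon
\let\rho\varrho

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\title[Complexity of nuclear Fr\'echet spaces]{Complexity of the isomorphism problem and of the basis problem for nuclear Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that isomorphism of nuclear Fr\'echet spaces is a complete analytic equivalence relation, so these spaces are exactly as hard to classify as separable Banach spaces. The maximal complexity is attained already by the closed commutative ${}^*$-subalgebras of the algebra $\ldss$ of smooth operators, by the subspaces of $H(\D\times\C)$ spanned by monomials, and by the spaces $C^\infty(K)$ with $K\subset\R$ compact. Embeddability of nuclear Fr\'echet spaces is a complete analytic quasi-order, and the closed subspaces of $s$ with basis form a complete analytic set. It follows that no Borel family of linear topological invariants determines a nuclear Fr\'echet space up to isomorphism, or even determines whether it has a basis.
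\end{abstract}

\maketitle

\section{Introduction}

Let $s$ be the Fr\'echet space of rapidly decreasing sequences, and let $\ldss$ be the Fr\'echet ${}^*$-algebra of \emph{smooth operators}, that is, of continuous linear maps from the strong dual $s'$ to $s$. Cia\'s \cite{Cias} has shown that the Fr\'echet spaces underlying the closed commutative ${}^*$-subalgebras of $\ldss$ are, up to isomorphism, the closed subspaces of $s$ with basis. This description leads to two problems:
\begin{enumerate}
\item[(A)] classify these subalgebras, and nuclear Fr\'echet spaces in general, up to isomorphism;
\item[(B)] find an intrinsic condition which tells whether a closed subspace of $s$ has a basis.
\end{enumerate}
We determine the complexity of both problems in the sense of descriptive set theory. In each case it is the largest possible.

Concerning (A), we prove that every analytic equivalence relation is Borel reducible to isomorphism of closed commutative ${}^*$-subalgebras of $\ldss$, whether they are regarded as Fr\'echet spaces or as Fr\'echet ${}^*$-algebras. Likewise, every analytic quasi-order is reducible to their embeddability (Theorem \ref{th_main}). The phenomenon occurs in classical spaces too. Both statements hold for the subspaces spanned by monomials in the space $H(\D\times\C)$ of holomorphic functions, where $\D$ is the unit disc. The statement on isomorphism holds also for the spaces of smooth functions on compact subsets of the line (Theorem \ref{th_smooth}).

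Concerning (B), we prove that the closed subspaces of $s$ with basis form a complete analytic set (Theorem \ref{th_basis}). In fact, there is one such subspace which no Borel family of invariants distinguishes from all spaces without basis (Corollary \ref{cor_basis}).

Problem (A) goes back to the approximative dimension of Kolmogorov \cite{Kol} and Pe{\l}czy\'nski \cite{Pel}. Invariants of this kind classify the power series spaces of a given type (Mityagin \cite{Mit}). For spaces which mix the finite and the infinite type, as the monomial subspaces of $H(\D\times\C)$ do, Zahariuta and his collaborators have developed a long series of finer invariants (see \cite{Zah,CTZ} and references therein). Spaces of smooth functions on compact sets have been treated by similar methods \cite{GK,Vogt}. Our results show that no Borel refinement of such invariants can be complete (Corollary \ref{cor_invariants}). Problem (B) has been meaningful since Mityagin and Zobin \cite{MZ} found nuclear Fr\'echet spaces without basis, which occur also inside $s$ \cite{Dub}. The closed subspaces of $s$ themselves are characterized by nuclearity and Vogt's inequality (DN) \cite[Prop. 31.5]{MeV}. By Theorem \ref{th_basis}, no further conditions of this kind single out those with basis.

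The closest earlier result is the theorem of Ferenczi, Louveau and Rosendal \cite{FLR} that isomorphism of separable Banach spaces is a complete analytic equivalence relation. Braga, Corr\^ea and Ferenczi \cite{BCF} have extended the descriptive framework to separable Fr\'echet spaces and studied the complexity of the classes of nuclear, Schwartz and Montel spaces. The spaces of \cite{FLR} are assembled from infinite-dimensional Banach spaces, and a nuclear space contains none. Our source of complexity is different. Continuity of an operator between Fr\'echet spaces means that $\|Tz\|_p\le C_p\|z\|_{\sigma(p)}$ for some function $\sigma\colon\N\to\N$, and we make $\sigma$ play the role of the witness in the definition of an analytic relation.

Finally, Mityagin's Quasi-equivalence Conjecture for closed subspaces of $s$ amounts to saying that the two notions of isomorphism for closed commutative ${}^*$-subalgebras of $\ldss$ coincide \cite[Th. 15]{Cias}. We neither use nor address this conjecture. Independently of it, Theorem \ref{th_main} shows that each of the two relations is Borel reducible to the other.

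\section{Preliminaries}

We put $\N=\{1,2,\ldots\}$ and $2^\N=\{0,1\}^\N$, and we write $x|n$ for the first $n$ terms of a sequence $x$. All vector spaces are complex. Our general references are \cite{MeV} and \cite{Kec}.

It is convenient to write K\"othe matrices logarithmically. For a family $\psi=(\psi_\gamma)_{\gamma\in\Gamma}$ of nondecreasing functions $\N\to\R$, indexed by a countable set, we define the \emph{K\"othe space}
\[\lambda(\psi):=\Big\{z\in\C^\Gamma\colon \|z\|_p:=\sum_{\gamma\in\Gamma}|z_\gamma|e^{\psi_\gamma(p)}<\infty\ \text{ for all }p\in\N\Big\}.\]
Its unit vectors are denoted by $e_\gamma$, and $\pr_J$ is the projection onto the coordinates in $J\subset\Gamma$. The space is nuclear if and only if for every $p$ there is $q$ with $\sum_\gamma e^{\psi_\gamma(p)-\psi_\gamma(q)}<\infty$. We need the following consequence of \cite[Th. 4]{Cias}.

\begin{Th}[Cia\'s]\label{th_cias}
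Let $\lambda(\psi)$ be nuclear and let $0\le2\psi_\gamma(p)\le\psi_\gamma(2p)$ for all $\gamma$ and $p$. Then $\lambda(\psi)$, with pointwise operations, is isomorphic as a Fr\'echet ${}^*$-algebra to a closed commutative ${}^*$-subalgebra of $\ldss$, and as a Fr\'echet space to a closed subspace of $s$.
\end{Th}

For a separable Fr\'echet space $Z$, let $\Sub(Z)$ be the set of its closed subspaces. The sets $\{E\colon E\cap U\ne\emptyset\}$, with $U$ open, make it a standard Borel space. By the K\=omura--K\=omura theorem \cite[Cor. 29.9]{MeV}, $\cN:=\Sub(s^\N)$ serves as the space of all nuclear Fr\'echet spaces. For nuclear $Z$ we fix an embedding into $s^\N$ and regard $\Sub(Z)$ as a part of $\cN$. For any countable family $(z_\gamma)$ in $Z$, the map
\begin{equation}\label{eq_span}
\Gamma\mapsto\overline{\operatorname{span}}\{z_\gamma\colon\gamma\in\Gamma\}
\end{equation}
is Borel, because the preimages of the generating sets are open.

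A set is \emph{analytic} if it is a Borel image of a standard Borel space, and \emph{coanalytic} if its complement is analytic. By Souslin's theorem, a set with both properties is Borel.

\begin{Def}
A relation $R$ is \emph{Borel reducible} to a relation $R'$ if there is a Borel map $\Phi$ such that $xRy\Leftrightarrow\Phi(x)R'\Phi(y)$. An analytic equivalence relation (quasi-order) is \emph{complete} if every analytic equivalence relation (quasi-order) is Borel reducible to it. An analytic set is \emph{complete} if every analytic set is its preimage under a Borel map.
\end{Def}

Here it is enough to consider relations $R$ on $2^\N$. A dense sequence in $E\in\Sub(Z)$ can be chosen in a Borel way, and an operator is determined by its values on this sequence. Hence all the relations of isomorphism and embeddability in Theorem \ref{th_main} below are analytic. So is the set of spaces with basis, since a sequence of nonzero vectors is a basis exactly when its span is dense and the partial sum projections are well defined and equicontinuous on the span. Only the lower bounds need a proof.

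We shall use a normal form of analytic quasi-orders. It combines the monotone witnesses of \cite{LR,FLR} with the distance functions by which Rosendal \cite{Ros} treats $K_\sigma$ relations. A \emph{label} of length $n\ge3$ is a pair $\ell=(w,\beta)$, where $w\in\{0,1\}^n$ and $\beta$ is a sequence of integers $2\le\beta_1<\dots<\beta_n$.

\begin{Lem}\label{lem_normal}
Let $R$ be an analytic quasi-order on $2^\N$. Then for every label $\ell=(w,\beta)$ of length $n$ there is a continuous function $f_\ell\colon2^\N\to\{0,\dots,n\}$ such that the following holds.
\begin{enumerate}
\item[\upshape(i)] If $xRy$, then there is $\alpha\in\N^\N$ such that, for every label $\ell$, either $f_\ell(x)\le f_\ell(y)+1$ or $\beta_i<\alpha_i$ for some $i\le n$.
\item[\upshape(ii)] Let $2\le\beta_1<\beta_2<\dots$ and $C\in\N$. If $f_\ell(x)\le f_\ell(y)+C$ for all the labels $\ell=(y|n,\beta|n)$, $n\geq3$, then $xRy$.
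\end{enumerate}
\end{Lem}

\begin{proof}
Let $R$ be the projection of a closed set $F\subset2^\N\times2^\N\times\N^\N$. For $\beta$ of length $n$ we define a directed graph on $\{0,1\}^n$. It has a loop at every vertex, and an edge from $z|n$ to $z'|n$ whenever $(z,z',\alpha)\in F$ and $\alpha_i\le\beta_i$ for all $i\le n$. Let $d_\beta(u,u')\le\infty$ be the least length of a path from $u$ to $u'$, and put
\[f_\ell(x):=\min\{n,d_\beta(x|n,w)\}.\]
Then (i) holds for every $\alpha$ with $(x,y,\alpha)\in F$.

In (ii) we have $f_\ell(y)=0$. So for every large $n$ there is a path of length $C$ from $x|n$ to $y|n$ in the graph of $\beta|n$. Each of its edges is a loop or comes from a point $(z,z',\alpha)\in F$ with $\alpha_i\le\beta_i$ for $i\le n$. By a diagonal argument we pass to a subsequence along which, for each $k\le C$, the $k$-th vertex converges, the $k$-th edge is always of the same kind, and the corresponding points of $F$ converge. In the limit we get $x=z_0,z_1,\dots,z_C=y$ with $z_{k-1}=z_k$ or $z_{k-1}Rz_k$ for each $k$. Hence $xRy$.
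\end{proof}

\section{Isomorphism of commutative subalgebras of $\ldss$}

By a \emph{monomial subspace} we mean the closed linear span of a set of monomials. The following theorem answers Problem (A).

\begin{Th}\label{th_main}
Each of the following is a complete analytic equivalence relation:
\begin{enumerate}
\item[\upshape(1)] isomorphism of nuclear Fr\'echet spaces;
\item[\upshape(2)] isomorphism of closed commutative ${}^*$-subalgebras of $\ldss$ as Fr\'echet spaces;
\item[\upshape(3)] isomorphism of these subalgebras as Fr\'echet ${}^*$-algebras;
\item[\upshape(4)] isomorphism of monomial subspaces of $H(\D\times\C)$.
\end{enumerate}
On each of these classes of spaces, embeddability as a closed subspace and embeddability as a complemented subspace are complete analytic quasi-orders.
\end{Th}

\begin{Rem}
The infinite-dimensional monomial subspaces of $H(\D^a)$, or of $H(\C^b)$, are power series spaces of one type, with the degrees of the monomials as exponents. Two of them are isomorphic if and only if their exponent sequences are eventually within a constant factor of each other \cite[\S29]{MeV}. Thus isomorphism of monomial subspaces of $H(\D^a\times\C^b)$ is Borel if $ab=0$ and complete analytic otherwise.
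\end{Rem}

By a \emph{Borel family of invariants} we mean a Borel set $\mathcal P\subset\mathcal T\times\cN$, where $\mathcal T$ is a standard Borel space, such that every section $\mathcal P_t\subset\cN$ is closed under isomorphism. Two spaces \emph{have the same invariants} if they belong to the same sections. The diametral dimension is such a family, with $t$ running through the scalar sequences. So are the conditions of type (DN) and $(\Omega)$ with a function as parameter. Countably many Borel families combine into one.

\begin{Cor}\label{cor_invariants}
There is a closed commutative ${}^*$-subalgebra $X$ of $\ldss$ with the following property. For every Borel family of invariants there is another such subalgebra $Y$ with the same invariants as $X$, such that neither of $X$, $Y$ is isomorphic to a closed subspace of the other. The same holds for monomial subspaces of $H(\D\times\C)$.
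\end{Cor}

Both results come from one construction. Let
\[\Omega:=\{(h,v,j)\in\N^3\colon v\le h,\ j\le2^h\}.\]
We call $h$ the \emph{column} and $v$ the \emph{row} of the point $\gamma=(h,v,j)$, and $h'$, $v'$ always denote the column and the row of $\gamma'$. The points with given $h$ and $v$ form the \emph{cell} $(h,v)$. We consider two families of functions:
\begin{align}
\psi_\gamma(p)&:=\begin{cases}p2^h&\text{if }p<v,\\ \exp(p2^h)&\text{if }p\ge v,\end{cases}\label{eq_alg}\\
\psi_\gamma(p)&:=2^h\Big(\frac pv-\frac1p\Big).\label{eq_hol}
\end{align}
Both satisfy
\begin{equation}\label{eq_growth}
\psi_\gamma(p+1)-\psi_\gamma(p)\ge\frac{2^h}{(p+1)^2},\qquad\psi_\gamma(p)-\psi_\gamma(1)\le\exp(p2^h),
\end{equation}
so $\lambda(\psi)$ is nuclear. For $\Gamma\subset\Omega$, let $X(\Gamma)$ be the closed span of $\{e_\gamma\colon\gamma\in\Gamma\}$ in $\lambda(\psi)$.

\begin{Th}\label{th_reduction}
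Let $\psi$ be given by \eqref{eq_alg} or \eqref{eq_hol}. For every analytic quasi-order $R$ on $2^\N$ there is a continuous map $x\mapsto\Gamma_x\subset\Omega$ such that the following assertions are equivalent:
\begin{enumerate}
\item[\upshape(1)] $xRy$;
\item[\upshape(2)] there is an injection $\pi\colon\Gamma_x\to\Gamma_y$ such that $e_\gamma\mapsto e_{\pi(\gamma)}$ defines an isomorphism of $X(\Gamma_x)$ onto $X(\pi(\Gamma_x))$;
\item[\upshape(3)] $X(\Gamma_x)$ is isomorphic to a complemented subspace of $X(\Gamma_y)$;
\item[\upshape(4)] $X(\Gamma_x)$ is isomorphic to a closed subspace of $X(\Gamma_y)$.
\end{enumerate}
If $xRy$ and $yRx$, then $\pi$ can be chosen bijective.
\end{Th}

We need two lemmas, valid for both families. Call an injection $\pi\colon\Gamma\to\Omega$ \emph{controlled} if it changes the column by a bounded amount, and if the row of $\gamma$ and the row of $\pi(\gamma)$ are bounded on the same subsets of $\Gamma$.

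\begin{Lem}\label{lem_controlled}
If $\pi$ is controlled, then $e_\gamma\mapsto e_{\pi(\gamma)}$ defines an isomorphism of $X(\Gamma)$ onto $X(\pi(\Gamma))$.
\end{Lem}

\begin{proof}
Write $\gamma'=\pi(\gamma)$ and let $|h-h'|\le C$. By symmetry it suffices to find, for each $p$, an index $q$ such that $\psi_{\gamma'}(p)\le\psi_\gamma(q)$ for all $\gamma\in\Gamma$. Choose $v_0$ such that $v'\le2p^2$ implies $v\le v_0$, and put $q:=2^{C+1}pv_0$.

In case \eqref{eq_alg} we have $p2^{h'}\le q2^h$, and $p\ge v'$ implies $q\ge v$. This gives the claim. In case \eqref{eq_hol}, if $v'>2p^2$, then
\[\psi_{\gamma'}(p)\le-2^{h'}/(2p)\le-2^h/q\le\psi_\gamma(q).\]
Otherwise $\psi_{\gamma'}(p)\le2^{h+C}p\le2^h(q/v_0-1)\le\psi_\gamma(q)$.
\end{proof}

Now fix an increasing function $\sigma\colon\N\to\N$ with $\sigma(p)\ge p$, put $P:=\sigma(1)+1$, and fix $Q\ge P$. For $p\in\N$ and $L>0$ we call a pair $(\gamma,\gamma')\in\Omega^2$ \emph{$(p,L)$-separated} if
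\[\psi_\gamma(\sigma(p))-\psi_\gamma(P)+L\le\psi_{\gamma'}(p)-\psi_{\gamma'}(Q).\]

\begin{Lem}\label{lem_separated}
\begin{enumerate}
\item[\upshape(i)] For every $L$ there is $b$ such that a pair with $h\ge b$ is $(1,L)$-separated if $h\ge4^{h'}$, and $(Q+1,L)$-separated if $h'\ge4^h$.
\item[\upshape(ii)] For every $i\in\N$ there is $p_i$ with the following property. For every $L$ there is $b$ such that every pair with $v\ge b$ and $v'=i$ is $(1,L)$-separated or $(p_i,L)$-separated.
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{eq_growth}, a pair is $(1,L)$-separated if
\begin{equation}\label{eq_low}
\psi_{\gamma'}(Q)-\psi_{\gamma'}(1)+L\le2^h/P^2.
\end{equation}

(i) If $h\ge4^{h'}$, the left side of \eqref{eq_low} is at most $\exp(Q\sqrt h)+L$, so \eqref{eq_low} holds for large $h$. If $h'\ge4^h$, then by \eqref{eq_growth} it suffices that $\exp(\sigma(Q+1)\sqrt{h'})+L\le2^{h'}/(Q+1)^2$, which holds for large $h'$.

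(ii) Note that $h\ge v\ge b$. Let $2^b\ge2P^2L$, and suppose that \eqref{eq_low} fails. Then
\begin{equation}\label{eq_fail}
L\le2^h<2P^2\big(\psi_{\gamma'}(Q)-\psi_{\gamma'}(1)\big).
\end{equation}

In case \eqref{eq_alg} put $p_i:=\max\{i,Q+1\}$ and let $b>\sigma(p_i)$. Then
\begin{align*}
\psi_\gamma(\sigma(p_i))-\psi_\gamma(P)+L&\le(\sigma(p_i)+1)2^h\le2P^2(\sigma(p_i)+1)\exp(Q2^{h'}),\\
\psi_{\gamma'}(p_i)-\psi_{\gamma'}(Q)&\ge\big(\exp(2^{h'})-1\big)\exp(Q2^{h'}).
\end{align*}
By \eqref{eq_fail}, $h'$ is large when $b$ is large, and then the pair is $(p_i,L)$-separated.

In case \eqref{eq_hol}, inequality \eqref{eq_fail} gives $2^h<2P^2Q2^{h'}$. Put $p_i:=Q+6P^2Qi$ and let $b\ge\sigma(p_i)$. Then
\[\psi_\gamma(\sigma(p_i))-\psi_\gamma(P)+L\le3\cdot2^h\le2^{h'}\frac{p_i-Q}{i}\le\psi_{\gamma'}(p_i)-\psi_{\gamma'}(Q).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_reduction}]
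Let $f_\ell$ be the functions from Lemma \ref{lem_normal}. For each label $\ell=(w,\beta)$ of length $n$ choose integers $\beta_n<h_0<h_1<\dots<h_n$. We do this so that, when these integers are listed label after label, each term $h$ is followed by a term at least $4^h$. The \emph{network} of $\ell$ consists of the following parts:
\begin{itemize}
\item the \emph{bar}: the points with $j\le n$ in the cells $(h,h)$, $h_0\le h\le h_n$;
\item for $1\le i\le n$, the \emph{$i$-th upper tooth}: the points with $j\le n$ in the cells $(h_i,v)$, $\beta_i\le v<h_i$;
\item for $1\le i\le n$, the \emph{$i$-th lower tooth}: the points with $j\le n$ in the cells $(h_i,v)$, $2\le v\le i$;
\item the \emph{channel}: the points $(h_0,v,1)$, $2\le v<h_0$.
\end{itemize}
The \emph{load} of $\ell$ at $x$ is the set $\{(h_0,h_0,n+j)\colon1\le j\le f_\ell(x)\}$. Let $\Gamma_x$ be the union of the whole first row of $\Omega$, of all networks, and of all loads at $x$. It depends continuously on $x$.

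The idea is that an excess of load has to be pushed down to the first row. The channel can carry only a bounded amount. The $i$-th pair of teeth can carry the whole load, but only if a jump from row $\beta_i$ to row $i$ is allowed.

(1)$\Rightarrow$(2): Take $\alpha$ from Lemma \ref{lem_normal}(i). On the first row put $\pi(h,1,j):=(h+1,1,j)$. This leaves at least $2^{h-1}$ free points in each cell $(h,1)$.

Consider a label with $m:=f_\ell(x)-f_\ell(y)>0$. We join the $m$ points of its load which are not in $\Gamma_y$ to free points by disjoint paths in the network. If $m=1$, the path goes down the channel. If $m>1$, there is $i\le n$ with $\beta_i<\alpha_i$. Then the $m\le n$ paths go along the bar to the column $h_i$, descend the upper tooth, jump from row $\beta_i$ to row $i$, and descend to free points of the cell $(h_i,1)$.

Let $\pi$ send each point of a path, other than its end, to the next point. On the remaining points of $\Gamma_x$ outside the first row let $\pi$ be the identity. Then $\pi$ is an injection of $\Gamma_x$ into $\Gamma_y$. It changes the column by at most one. It also changes the row by at most one, except for jumps from a row $\beta_i$ to the row $i$, where $i<\beta_i<\alpha_i$. Hence $\pi$ is controlled, and Lemma \ref{lem_controlled} applies.

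If also $yRx$, there is a controlled injection $\pi'\colon\Gamma_y\to\Gamma_x$. The proof of the Cantor--Bernstein theorem gives a bijection which agrees at each point with $\pi$ or with $(\pi')^{-1}$. This bijection is controlled as well.

The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear.

(4)$\Rightarrow$(1): Let $T\colon X(\Gamma_x)\to X(\Gamma_y)$ be a topological embedding. Choose $\sigma$ as above and constants $C_p$ with $\|Tz\|_p\le C_p\|z\|_{\sigma(p)}$. For $P=\sigma(1)+1$ choose $Q\ge P$ and $C$ with $\|z\|_P\le C\|Tz\|_Q$. Take $p_i$ from Lemma \ref{lem_separated}(ii), and then $L$ and $L_i\ge L$ such that
\begin{equation}\label{eq_budget}
(C_1+C_{Q+1})e^{-L}+\sum_{i=1}^\infty C_{p_i}e^{-L_i}\le\frac1{2C}.
\end{equation}
Choose $2\le\beta_1<\beta_2<\dots$ so that $\beta_1$ can serve as $b$ for $L$ in Lemma \ref{lem_separated}(i), and $\beta_i$ can serve as $b$ for $i$ and $L_i$ in Lemma \ref{lem_separated}(ii).

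Fix a label $\ell=(y|n,\beta|n)$. Let $I\subset\Gamma_x$ consist of its bar, its upper teeth, its load at $x$, and the points of its channel in rows $v\ge\beta_1$. Let $J\subset\Gamma_y$ consist of its bar, its upper teeth, its load at $y$, and its whole channel. All points of $I$ satisfy $h\geq v\ge\beta_1$.

We claim that every pair $(\gamma,\gamma')\in I\times(\Gamma_y\setminus J)$ is $(1,L)$-separated, or $(Q+1,L)$-separated, or $(p_i,L_i)$-separated for some $i$. There are three cases.
\begin{itemize}
\item If $\gamma'$ lies in the first row, Lemma \ref{lem_separated}(ii) applies with $i=1$.
\item If $\gamma'$ belongs to another label, then $h\ge4^{h'}$ or $h'\ge4^h$, and Lemma \ref{lem_separated}(i) applies.
\item Otherwise $\gamma'$ lies in a lower tooth of $\ell$, in a cell $(h_k,i)$ with $i\le k$. If $v\ge\beta_i$, Lemma \ref{lem_separated}(ii) applies. If $v<\beta_i$, then $\gamma$ lies in the channel or in one of the first $i-1$ upper teeth. Then $h\le h_{k-1}$, so $h'\ge4^h$, and Lemma \ref{lem_separated}(i) applies.
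\end{itemize}

If $(\gamma,\gamma')$ is $(p,L')$-separated for all $\gamma'$ in a set $G$, then
\[\|\pr_GTe_\gamma\|_Q\le\|Te_\gamma\|_p\sup_{\gamma'\in G}e^{\psi_{\gamma'}(Q)-\psi_{\gamma'}(p)}\le C_pe^{-L'}\|e_\gamma\|_P.\]
By the claim and \eqref{eq_budget}, $\|\pr_{\Gamma_y\setminus J}Te_\gamma\|_Q\le\|e_\gamma\|_P/(2C)$ for all $\gamma\in I$. Hence, if $z$ is supported on $I$ and $\pr_JTz=0$, then
\[\|z\|_P\le C\|Tz\|_Q\le\tfrac12\|z\|_P,\]
so $z=0$. Therefore $|I|\le|J|$, which gives $f_\ell(x)\le f_\ell(y)+\beta_1$. This holds for every $n\geq3$, so $xRy$ by Lemma \ref{lem_normal}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
The family \eqref{eq_alg} satisfies the assumptions of Theorem \ref{th_cias}. So we may regard $\lambda(\psi)$, and with it all the spaces $X(\Gamma)$, as closed commutative ${}^*$-subalgebras of $\ldss$. An isomorphism induced by a bijection of indices is an isomorphism of ${}^*$-algebras.

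For the family \eqref{eq_hol}, assign to $\gamma=(h,v,j)$ the monomial $\zeta_1^k\zeta_2^l$ with $k=2^h+j-1$ and $l=\lfloor2^h/v\rfloor$. This assignment is injective, since $2^h\ge h(h-1)$. Through Taylor coefficients, $H(\D\times\C)$ is the K\"othe space of the functions $\varphi_{k,l}(p)=lp-k/p$, and $\varphi_{k,l}(p)\le\psi_\gamma(p)\le\varphi_{k,l}(2p)$. So we may regard all the spaces $X(\Gamma)$ as monomial subspaces.

In both cases the map $x\mapsto X(\Gamma_x)$ is Borel by \eqref{eq_span}. By Theorem \ref{th_reduction}, it reduces $R$ to both kinds of embeddability and, if $R$ is an equivalence relation, to the relations of isomorphism in question.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_invariants}]
Let $A\subset2^\N$ be analytic and not Borel. Apply Theorem \ref{th_reduction} to the equivalence relation ``$x=y$ or $x,y\in A$'', and put $X:=X(\Gamma_x)$ for some $x\in A$. Given a Borel family of invariants, the set of those $y$ for which $X(\Gamma_y)$ has the same invariants as $X$ is coanalytic and contains $A$. By Souslin's theorem it contains some $y\notin A$. Put $Y:=X(\Gamma_y)$.
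\end{proof}

\section{Smooth functions on compact subsets of the line}

For a compact set $K\subset[-1,1]$, let $C^\infty(K)$ be the space of restrictions to $K$ of functions from $C^\infty[-1,1]$, with the quotient topology. We write $|\cdot|_p$ for the $C^p$-norm on $[-1,1]$ and for the corresponding quotient seminorm. The compact sets carry the Hausdorff metric.

\begin{Th}\label{th_smooth}
For every analytic equivalence relation $R$ on $2^\N$ there is a continuous map $x\mapsto K_x$ into the compact subsets of $[-1,1]$ such that the following assertions are equivalent:
\begin{enumerate}
\item[\upshape(1)] $xRy$;
\item[\upshape(2)] $C^\infty(K_x)$ and $C^\infty(K_y)$ are isomorphic as Fr\'echet spaces;
\item[\upshape(3)] $C^\infty(K_x)$ is isomorphic to a complemented subspace of $C^\infty(K_y)$.
\end{enumerate}
\end{Th}

We first represent some of these spaces as K\"othe spaces by Newton interpolation, a method used for related spaces in \cite{Gon,Vogt}. For a sequence $\delta=(\delta_1\ge\dots\ge\delta_N>0)$, a \emph{$\delta$-cluster} is a set of points $\xi_0<\dots<\xi_N$ with $\xi_j-\xi_{j-1}=e^{-\delta_j}$. We put $\delta_j:=0$ for $j>N$ and $D(u):=\sum_{j>u}\delta_j$.

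\begin{Lem}\label{lem_clusters}
There are constants $M(N)\ge(N+1)2^N$ with the following property. Let $K$ be the union of $[-1,0]$ and of a sequence of clusters. Suppose that to each cluster there is assigned a number $\tau\ge1$ such that
\begin{enumerate}
\item[\upshape(i)] the cluster lies in $(0,e^{-\tau})$ and $\delta_N\ge3\tau$;
\item[\upshape(ii)] its convex hull has distance at least $e^{-2\tau}$ from the rest of $K$;
\item[\upshape(iii)] the sum of $M(N)e^{-\tau}$ over all clusters is finite.
\end{enumerate}
Then $C^\infty(K)\cong s\times\lambda(\psi)$, where each cluster contributes to $\psi$ the functions
\begin{equation}\label{eq_cluster}
\psi_r(p):=p\tau-D(r+p),\qquad0\le r\le N.
\end{equation}
\end{Lem}

\begin{proof}
By Seeley's extension theorem \cite{See}, the restriction map from $C^\infty(K)$ onto $C^\infty[-1,0]\cong s$ has a continuous linear right inverse. It remains to identify its kernel $Z$. On each cluster we have Newton's formula
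\[g=\sum_{r=0}^Ng[\xi_r,\dots,\xi_N]\,g_r,\qquad g_r(t):=\prod_{r<j\le N}(t-\xi_j),\]
where the coefficients are divided differences. We extend $g_r$ by zero to the rest of $K$.

Let $g\in C^\infty[-1,1]$ vanish on $[-1,0]$. By Taylor's formula, its derivatives of order at most $p$ are bounded on $[0,e^{-\tau}]$ by $B:=e^{-(p+1)\tau}|g|_{2p+1}$. We claim that
\[|g[\xi_r,\dots,\xi_k]|\le2^{k-r}B\exp\Big(\sum_{r+p<j\le k}\delta_j\Big).\]
For $k-r\le p$ this follows from the integral formula for divided differences. For $k-r>p$ it follows by induction from their recursive definition, because $1/(\xi_k-\xi_r)\le e^{\delta_k}\le e^{\delta_{r+p+1}}$. Hence
\[|g[\xi_r,\dots,\xi_N]|\,e^{\psi_r(p)}\le2^Ne^{-\tau}|g|_{2p+1}.\]
By (iii), the Newton coefficients define a continuous injection $Z\to\lambda(\psi)$.

Next we estimate the quotient seminorms of $g_r$. Suppose first that $r+p\le N$, and put $\epsilon:=e^{-\delta_{r+p}}$. Multiply the polynomial $g_r$ by a cut-off function which equals $1$ on $[\xi_0,\xi_{r+p}]$, vanishes outside the $\epsilon$-neighbourhood of this interval, and has $m$-th derivative $O(\epsilon^{-m})$. The product agrees with $g_r$ on $K$. On its support we have $|t-\xi_j|\le(N+1)\max\{\epsilon,e^{-\delta_j}\}$, and the maximum equals $\epsilon$ for the $p$ factors with $r<j\le r+p$. Each differentiation costs at most a multiple of $\epsilon^{-1}$. Since $p\le N$, Leibniz's rule gives $|g_r|_p\le M(N)e^{-D(r+p)}$ for a suitable $M(N)$.

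If $r+p>N$, then $D(r+p)=0$. We cut off at distance $e^{-2\tau}/2$ from the convex hull of the cluster and get $|g_r|_p\le C_pM(N)e^{2p\tau}$. In both cases $|g_r|_p\le C_p'e^{\psi_r(2p+1)}$, by (iii). So the functions $g_r$ define a continuous map $\lambda(\psi)\to Z$, which is a right inverse of the injection above.
\end{proof}

Call $\psi$ \emph{concave} if the \emph{slopes} $d_\gamma(p):=\psi_\gamma(p+1)-\psi_\gamma(p)$ are at least $1$ and nonincreasing in $p$, and if $\sum_\gamma\exp(-2\inf_pd_\gamma(p))<\infty$. The space $s\times\lambda(\psi)$ in Lemma \ref{lem_clusters} is given by a concave family: $s$ contributes the constant slopes $\log3m$, $m\in\N$, and the functions \eqref{eq_cluster} have slopes $\tau+\delta_{r+p+1}$. The next lemma is a form of Dragilev's theorem on weak quasi-equivalence (see \cite{Bes}).

\begin{Lem}\label{lem_dragilev}
Let $\psi$ and $\psi'$ be concave, with slopes $d$ and $d'$, and let $\lambda(\psi)$ be isomorphic to a complemented subspace of $\lambda(\psi')$. Then there is $\rho\colon\N\to\N$ with $\rho(p)\ge p$ such that for every $\gamma$ there is $\gamma'$ satisfying
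\[d'_{\gamma'}(\rho(p))\le\rho(p)\,d_\gamma(p)\quad\text{and}\quad d_\gamma(\rho(p))\le\rho(p)\,d'_{\gamma'}(p)\qquad\text{for all }p.\]
\end{Lem}

\begin{proof}
Let $T\colon\lambda(\psi)\to\lambda(\psi')$ have a continuous left inverse $U$, and let $t_{\gamma'\gamma}$ and $u_{\gamma\gamma'}$ be the matrix entries of $T$ and $U$. Then $\sum_{\gamma'}u_{\gamma\gamma'}t_{\gamma'\gamma}=1$. Hence there is $c>0$ such that for every $\gamma$ some $\gamma'$ satisfies $|u_{\gamma\gamma'}t_{\gamma'\gamma}|\ge c\exp(-2\inf_pd'_{\gamma'}(p))$. Put $a:=\log|t_{\gamma'\gamma}|$. The continuity of $T$ and $U$ gives $\sigma(p)\ge p$ and $L_p\ge0$, independent of $\gamma$, such that
\[a+\psi'_{\gamma'}(p)\le\psi_\gamma(\sigma(p))+L_p,\qquad\psi_\gamma(p)\le a+\psi'_{\gamma'}(\sigma(p))+L_p.\]
Here the term $2\inf_pd'_{\gamma'}(p)$ has been absorbed by increasing $\sigma$ by $2$. For $q:=\sigma(p)$ we obtain
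\begin{align*}
d'_{\gamma'}(q)&\le\psi_\gamma(\sigma(q+1))-\psi_\gamma(p)+L_{q+1}+L_p\\
&\le\big(\sigma(q+1)+L_{q+1}+L_p\big)\,d_\gamma(p),
\end{align*}
and symmetrically. Take $\rho(p)\ge\sigma(q+1)+L_{q+1}+L_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_smooth}]
Let $f_\ell$ be the functions from Lemma \ref{lem_normal}. For a label $\ell=(w,\beta)$ of length $n$ put $N:=\beta_n$ and $\kappa_\ell:=2^{n+2}N$. Label after label, we choose \emph{scales}
\[\tau_1>\tau_2>\dots>\tau_{n+1}>\tau,\]
all larger than those chosen before. We require that any two scales, belonging to labels $\ell$ and $\ell'$ (possibly equal), differ by a factor of at least $\kappa_\ell\kappa_{\ell'}$.

For $0\le k\le n$ define a sequence $\delta^k$ of length $N$ by
\[\delta^k_j:=\begin{cases}(1+1/\beta_1)^k\,\tau_1&\text{if }j\le\beta_1,\\ \tau_i&\text{if }\beta_{i-1}<j\le\beta_i,\ 2\le i\le n.\end{cases}\]
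For $2\le i\le n$, let $\delta^{k,i}$ be obtained from $\delta^k$ by replacing $\tau_i$ with $\tau_{i+1}$. The set $K_x$ consists of $[-1,0]$ and, for each label, of $n^2$ clusters: one $\delta^{k,i}$-cluster for each pair $(k,i)$, and one $\delta^{f_\ell(x)}$-cluster, which we call \emph{variable}. Their left endpoints are $3me^{-2\tau}$, $1\le m\le n^2$. If the scales $\tau$ are chosen large enough, then $K_x$ satisfies the assumptions of Lemma \ref{lem_clusters}. It depends continuously on $x$.

(1)$\Rightarrow$(2): Apply Lemma \ref{lem_normal}(i) to $(x,y)$ and to $(y,x)$. We get $\alpha$ such that, for every label, $|f_\ell(x)-f_\ell(y)|\le1$ or $\beta_i<\alpha_i$ for some $i\leq n$. Put $q(p):=\max\{p+1,\alpha_1,\dots,\alpha_{p+1}\}$. Call two of the sequences $\delta$ of one label \emph{adjacent} if their tail sums $D$ and $D'$ satisfy
\[D(r+q(p))\le D'(r+p)\quad\text{and}\quad D'(r+q(p))\le D(r+p)\qquad(0\le r<\beta_1,\ p\in\N).\]
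The corresponding functions \eqref{eq_cluster} then satisfy $\psi_r(p)\le\psi'_r(q(p))$ and $\psi'_r(p)\le\psi_r(q(p))$ for $r<\beta_1$. The following pairs are adjacent.
\begin{enumerate}
\item[(a)] $\delta^k$ and $\delta^{k+1}$, and likewise $\delta^{k,i}$ and $\delta^{k+1,i}$. Indeed, $0\le D'-D\le\delta_1^k$ and $D'(u)=D(u)$ for $u\ge\beta_1$. Hence $D'(u+1)\le D(u)$ for all $u$.
\item[(b)] Any $\delta^k$ and $\delta^{k'}$, if $\beta_1<\alpha_1$. Indeed, $D$ and $D'$ agree at $r+q(p)$.
\item[(c)] $\delta^k$ and $\delta^{k,i}$, if $i\ge2$ and $\beta_i<\alpha_i$. Here $0\le D-D'\le N\tau_i\le\tau_{i-1}$. If $r+p<\beta_{i-1}$, then $D(r+p+1)\le D(r+p)-\tau_{i-1}\le D'(r+p)$. Otherwise $p>\beta_{i-1}-\beta_1\ge i-2$. Then $q(p)\ge\alpha_i>\beta_i$, so $D$ and $D'$ agree at $r+q(p)$.
\end{enumerate}

For each label we match the clusters of $K_x$ with those of $K_y$. Put $k:=f_\ell(x)$ and $k':=f_\ell(y)$. If $|k-k'|\le1$ or $\beta_1<\alpha_1$, match the two variable clusters with each other. Otherwise choose $i\ge2$ with $\beta_i<\alpha_i$, and match each cluster in the chain
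\[\delta^k,\ \delta^{k,i},\ \delta^{k\pm1,i},\ \dots,\ \delta^{k',i},\ \delta^{k'}\]
with the next one. All other clusters are matched with themselves.

Use this matching for the indices $r<\beta_1$. For $r\ge\beta_1$ the functions \eqref{eq_cluster} do not depend on $x$, and there we use the identity, as we do on $s$. By (a)--(c), the resulting bijection of indices induces an isomorphism of the two K\"othe spaces.

The implication (2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1): Take $\rho$ from Lemma \ref{lem_dragilev}. Put $\beta_0:=1$ and choose $\beta_i>\rho(\rho(\beta_{i-1}))$ for $i\in\N$. Fix a label $\ell=(y|n,(\beta_1,\dots,\beta_n))$. Let $\gamma$ be the index $r=0$ of its variable cluster in $K_x$, and take $\gamma'$ from Lemma \ref{lem_dragilev}.

For $1\le i\le n$, the slope $d_\gamma(p)$ has a constant value $\Delta_i\in[\tau_i,2^{n+1}\tau_i]$ on the interval $\beta_{i-1}\le p<\beta_i$. Put $q_i:=\rho(\beta_{i-1})$. The first inequality of the lemma at $p=\beta_{i-1}$ and the second at $p=q_i$ give
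\begin{equation}\label{eq_slopes}
\Delta_i/\beta_i\le d'_{\gamma'}(q_i)\le\beta_i\Delta_i.
\end{equation}
In particular, $\tau_i/\kappa_\ell<d'_{\gamma'}(q_i)<\kappa_\ell\tau_i$. These intervals are disjoint, so the slope of $\gamma'$ is not constant. Thus $\gamma'$ comes from a cluster, say of a label $\ell'$.

Each slope of this cluster lies in $[\tau',\kappa_{\ell'}\tau']$ for some scale $\tau'$ used by the cluster. By the separation of the scales, the cluster uses all of $\tau_1,\dots,\tau_n$. So it is the variable cluster of $\ell$ in $K_y$, and $d'_{\gamma'}(q_1)=\tau+(1+1/\beta_1)^{f_\ell(y)}\tau_1$. Now \eqref{eq_slopes} with $i=1$ yields
\[(1+1/\beta_1)^{f_\ell(x)-f_\ell(y)}\le2\beta_1.\]
This bound does not depend on $n$, so $xRy$ by Lemma \ref{lem_normal}(ii).
\end{proof}

\section{Closed subspaces of $s$ with basis}

We now turn to Problem (B). A \emph{tree} is a set of finite sequences of natural numbers which is closed under taking initial segments. The trees with an infinite branch form a complete analytic subset of the space of all trees \cite[27.1]{Kec}.

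\begin{Th}\label{th_basis}
There are a closed commutative ${}^*$-subalgebra $X$ of $\ldss$ and a Borel map $\Theta\mapsto E_\Theta$ from trees to closed subspaces of $s$ such that the following assertions are equivalent:
\begin{enumerate}
\item[\upshape(1)] $\Theta$ has an infinite branch;
\item[\upshape(2)] $E_\Theta$ is isomorphic to $X$ as a Fr\'echet space;
\item[\upshape(3)] $E_\Theta$ has a basis.
\end{enumerate}
In particular, the closed subspaces of $s$ with basis form a complete analytic set, and so do the nuclear Fr\'echet spaces with basis.
\end{Th}

\begin{Cor}\label{cor_basis}
For every Borel family of invariants there is a closed subspace of $s$ without basis which has the same invariants as the space $X$ from Theorem \ref{th_basis}.
\end{Cor}

\begin{proof}
The set of trees $\Theta$ for which $E_\Theta$ has the same invariants as $X$ is coanalytic, and it contains all trees with an infinite branch. By Souslin's theorem it contains some other tree.
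\end{proof}

The classical spaces without basis \cite{MZ,DM,Dub} are built from two-dimensional blocks on which three pairs of norms distinguish three different lines. We use the same obstruction with $n$ hyperplanes, chosen so that it disappears when any one of them is dropped. For $n\ge3$ let $B_n:=\{z\in\C^n\colon\sum_jz_j=0\}$, with the $\ell_1$-norm. For an operator $V$ on $B_n$ put
\[\nu(V):=\sum_{i,j,m\text{ distinct}}\big|\big(V(e_j-e_m)\big)_i\big|.\]

\begin{Lem}\label{lem_rank_one}
There is $c_n$ such that $\|V\|\le c_n\nu(V)$ for every operator $V$ on $B_n$ of rank at most one.
\end{Lem}

\begin{proof}
If $\nu(V)=0$, then $V$ leaves each hyperplane $\{z\in B_n\colon z_i=0\}$ invariant. So $(Vz)_i=\lambda_iz_i$ for some scalars $\lambda_i$. Since $\sum_i\lambda_iz_i=0$ on $B_n$, all $\lambda_i$ are equal. As $\dim B_n\ge2$, it follows that $\nu$ is positive on the compact set of rank one operators of norm one.
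\end{proof}

\begin{proof}[Proof of Theorem \ref{th_basis}]
Let $\beta$ run through the finite sequences $\beta_1<\dots<\beta_n$ in $\N$ with $n\ge3$, and put $\beta_0:=0$ and $\beta_{n+1}:=\infty$. For each $\beta$ choose positive numbers $t_1,\dots,t_{2n+1}$ such that
\begin{equation}\label{eq_t}
t_{k+1}\ge(\beta_n+1)t_k,\qquad2n^3c_n\beta_ne^{-t_1}<1,\qquad\sum_\beta(n+1)e^{-t_1}<\infty.
\end{equation}
For $0\le j\le n$ and $\beta_{i-1}<p\le\beta_i$, where $1\le i\le n+1$, put
\[\psi_{\beta,j}(p):=\begin{cases}pt_{2i}&\text{if }j=i,\\ pt_{2i-1}&\text{if }j\ne i.\end{cases}\]
The quotient $\psi_{\beta,j}(p)/p$ is nondecreasing in $p$ and at least $t_1$. Hence $\lambda(\psi)$ is nuclear and satisfies the assumptions of Theorem \ref{th_cias}. So it is isomorphic to a closed subspace of $s$, and
\[X:=\{z\in\lambda(\psi)\colon z_{\beta,0}=0\text{ for all }\beta\}\]
may be regarded as a closed commutative ${}^*$-subalgebra of $\ldss$.

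For a tree $\Theta$, let $\cF_\Theta$ be the set of those $\beta$ which do not dominate coordinatewise any element of $\Theta$ of the same length. Define
\[E_\Theta:=\Big\{z\in\lambda(\psi)\colon\sum_{j=1}^nz_{\beta,j}=0\text{ for }\beta\in\cF_\Theta,\quad z_{\beta,0}=0\text{ for }\beta\notin\cF_\Theta\Big\}.\]
The set $\cF_\Theta$ depends continuously on $\Theta$, so $\Theta\mapsto E_\Theta$ is Borel by \eqref{eq_span}.

(1)$\Rightarrow$(2): Let $\alpha$ be an infinite branch and put $q(p):=\max\{p,\alpha_1,\dots,\alpha_p\}$. For each $\beta\in\cF_\Theta$ choose $i\le n$ with $\beta_i<\alpha_i$. Then
\begin{equation}\label{eq_absorb}
\psi_{\beta,i}(p)\le\psi_{\beta,0}(q(p))\qquad\text{for all }p.
\end{equation}
Indeed, $\psi_{\beta,i}(p)=\psi_{\beta,0}(p)$ unless $\beta_{i-1}<p\le\beta_i$. In that case $i\le p$, so $q(p)>\beta_i$ and $\psi_{\beta,0}(q(p))\ge pt_{2i+1}$.

Define $T\colon X\to E_\Theta$ on such a block by
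\[Te_{\beta,i}:=e_{\beta,0},\qquad Te_{\beta,j}:=e_{\beta,j}-e_{\beta,i}\quad(j\ne0,i),\]
and as the identity on the blocks $\beta\notin\cF_\Theta$. The inverse map discards the coordinate $z_{\beta,i}$ and moves $z_{\beta,0}$ to its place. Since $\psi_{\beta,0}\le\psi_{\beta,j}$ for all $j$, inequality \eqref{eq_absorb} gives $\|T^{\pm1}z\|_p\le2\|z\|_{q(p)}$. So $T$ is an isomorphism.

The implication (2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1): Let $(g_k)$ be a basis of $E_\Theta$ with coefficient functionals $(g_k^*)$. By the Dynin--Mityagin theorem \cite[Th. 28.12]{MeV} the basis is absolute, so there are $\sigma(p)\ge p$ and $C_p$ such that
\begin{equation}\label{eq_absolute}
\sum_k|g_k^*(z)|\,\|g_k\|_p\le C_p\|z\|_{\sigma(p)}\qquad(z\in E_\Theta).
\end{equation}
Starting from $\beta_0=0$, put $p_i:=\beta_{i-1}+1$ and choose an integer $\beta_i\ge\max\{\sigma(p_i),C_{p_i}\}$ for each $i\in\N$.

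Suppose that $\Theta$ has no infinite branch. By K\"onig's lemma, $\beta:=(\beta_1,\dots,\beta_n)$ belongs to $\cF_\Theta$ for some $n\ge3$. Let $J:=\{(\beta,j)\colon1\le j\le n\}$. Then $\pr_J$ projects $E_\Theta$ onto a copy of $B_n$. The operators $V_kz:=g_k^*(z)\pr_Jg_k$ on $B_n$ have rank at most one, and their sum is the identity.

Let $i,j,m\in\{1,\dots,n\}$ be distinct. Both $p_i$ and $\sigma(p_i)$ lie in $(\beta_{i-1},\beta_i]$. So \eqref{eq_absolute}, applied with $p=p_i$ to $z=e_{\beta,j}-e_{\beta,m}$, gives
\[e^{t_{2i}}\sum_k|(V_kz)_i|\le2\beta_ne^{\beta_nt_{2i-1}}.\]
By \eqref{eq_t}, $\sum_k|(V_kz)_i|\le2\beta_ne^{-t_1}$. Now Lemma \ref{lem_rank_one} yields
\[1\le\sum_k\|V_k\|\le c_n\sum_k\nu(V_k)\le2n^3c_n\beta_ne^{-t_1}<1,\]
which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bes} C. Bessaga, \emph{Some remarks on Dragilev's theorem}, Studia Math. 31 (1968), 307--318.

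\bibitem{BCF} B. M. Braga, W. H. G. Corr\^ea, V. Ferenczi, \emph{Descriptive set theory of separable Fr\'echet spaces}, arXiv:2508.09368.

\bibitem{CTZ} P. Chalov, T. Terzio\u{g}lu, V. Zahariuta, \emph{Multirectangular invariants for power K\"othe spaces}, J. Math. Anal. Appl. 297 (2004), 673--695.

\bibitem{Cias} T. Cia\'s, \emph{Characterization of commutative algebras embedded into the algebra of smooth operators}, arXiv:2103.03001.

\bibitem{DM} P. B. Djakov, B. S. Mityagin, \emph{Modified construction of nuclear Fr\'echet spaces without basis}, J. Funct. Anal. 23 (1976), 415--433.

\bibitem{Dub} E. Dubinsky, \emph{Subspaces without bases in nuclear Fr\'echet spaces}, J. Funct. Anal. 26 (1977), 121--130.

\bibitem{FLR} V. Ferenczi, A. Louveau, C. Rosendal, \emph{The complexity of classifying separable Banach spaces up to isomorphism}, J. London Math. Soc. 79 (2009), 323--345.

\bibitem{Gon} A. Goncharov, \emph{Bases in the spaces of $C^\infty$-functions on Cantor-type sets}, Constr. Approx. 23 (2006), 351--360.

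\bibitem{GK} A. Goncharov, M. Kocatepe, \emph{Isomorphic classification of the spaces of Whitney functions}, Michigan Math. J. 44 (1997), 555--577.

\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, New York, 1995.

\bibitem{Kol} A. N. Kolmogorov, \emph{On the linear dimension of topological vector spaces}, Dokl. Akad. Nauk SSSR 120 (1958), 239--241.

\bibitem{LR} A. Louveau, C. Rosendal, \emph{Complete analytic equivalence relations}, Trans. Amer. Math. Soc. 357 (2005), 4839--4866.

\bibitem{MeV} R. Meise, D. Vogt, \emph{Introduction to Functional Analysis}, Oxford University Press, 1997.

\bibitem{Mit} B. S. Mityagin, \emph{Approximate dimension and bases in nuclear spaces}, Uspekhi Mat. Nauk 16 (1961), no. 4, 63--132.

\bibitem{MZ} B. S. Mityagin, N. M. Zobin, \emph{Contre-exemple \`a l'existence d'une base dans un espace de Fr\'echet nucl\'eaire}, C. R. Acad. Sci. Paris S\'er. A 279 (1974), 255--256, 325--327.

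\bibitem{Pel} A. Pe{\l}czy\'nski, \emph{On the approximation of $S$-spaces by finite dimensional spaces}, Bull. Acad. Polon. Sci. 5 (1957), 879--881.

\bibitem{Ros} C. Rosendal, \emph{Cofinal families of Borel equivalence relations and quasiorders}, J. Symbolic Logic 70 (2005), 1325--1340.

\bibitem{See} R. T. Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. 15 (1964), 625--626.

\bibitem{Vogt} D. Vogt, \emph{Restriction spaces of $A^\infty$}, Rev. Mat. Iberoam. 30 (2014), 65--78.

\bibitem{Zah} V. P. Zahariuta, \emph{Linear topologic invariants and their applications to isomorphic classification of generalized power spaces}, Turkish J. Math. 20 (1996), 237--289.

\end{thebibliography}

\end{document}
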